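\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Tail}{\mathrm{Tail}}

\begin{document}

\title[H\"older continuity for nonlocal equations with general growth]{A short proof of local H\"older continuity for fractional nonlocal equations with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal operator; general growth; excess decay; local boundedness; H\"older continuity}
\subjclass[2020]{35R11; 47G20; 35D30; 35B65}

\begin{abstract}
We give an elementary proof of the theorem of Byun, Kim and Ok on local boundedness and H\"older continuity for fractional $G$-Laplace type equations. Both estimates come from a single induction, with no Sobolev-Poincar\'e inequality, no logarithmic estimate and no preliminary $L^\infty$ bound.
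\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with weak solutions of the nonlocal equation
\begin{align}\label{pde}
\mathcal Lu=0\quad\text{in }\ \Omega,
\end{align}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $0<s<1$ and
\begin{align}\label{op}
\mathcal Lv(x):=\mathrm{p.v.}\int_{\R^n}g\left(\frac{|v(x)-v(y)|}{|x-y|^s}\right)\frac{v(x)-v(y)}{|v(x)-v(y)|}K(x,y)\frac{dy}{|x-y|^s}.
\end{align}
The function $g:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, with $g(0)=0$ and
\begin{align}\label{growth}
1<p\le\frac{tg(t)}{G(t)}\le q<\infty\quad\text{for all }\ t>0,\qquad G(t):=\int_0^tg(\tau)\,d\tau.
\end{align}
The kernel $K$ is measurable and symmetric, and there are constants $0<\lambda\le\Lambda$ such that
\begin{align}\label{kernel}
\frac{\lambda}{|x-y|^n}\le K(x,y)\le\frac{\Lambda}{|x-y|^n},\qquad x,y\in\R^n.
\end{align}
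Our aim is a short and self-contained proof of interior H\"older regularity under these assumptions alone.

For $g(t)=t$, H\"older estimates were obtained by Kassmann \cite{Kas} with Moser's method and, in the parabolic case, by Caffarelli, Chan and Vasseur \cite{CCV} with De Giorgi's method. For $g(t)=t^{p-1}$, Di Castro, Kuusi and Palatucci \cite{DKP} derived them from a Caccioppoli inequality with tail and a logarithmic estimate. Cozzi \cite{Coz} dispensed with the logarithmic estimate by keeping, in the Caccioppoli inequality, the interaction between $(u-k)_+$ and $(u-k)_-$. Adimurthi, Prasad and Tewary \cite{APT} gave another proof, in which a continuous iteration takes the place of the discrete one once local boundedness is known.

Under the general growth condition \eqref{growth}, Chaker, Kim and Weidner \cite{CKW} extended Cozzi's method. They proved H\"older estimates for locally bounded solutions, and local boundedness under further assumptions which include $sp<n$ and $q<np/(n-sp)$. The result without such assumptions is due to Byun, Kim and Ok \cite{BKO}. Later, Behn, Diening, Nowak and Scharle \cite{BDNS} proved local boundedness for systems, and Schleef \cite{Sch} proved H\"older continuity of locally bounded solutions on metric measure spaces. Each of these four papers feeds a Sobolev type inequality into a De Giorgi iteration, and those which prove H\"older continuity do so by a further iteration on the oscillation of a solution already known to be bounded.

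We prove the following statement, which is \cite[Theorem 1.1]{BKO}. The function spaces, weak solutions and the tail are defined in Section~\ref{sec2}.

\begin{theorem}\label{mainthm}
Assume \eqref{op}--\eqref{kernel}, and let $u\in\mathbb W^{s,G}(\Omega)\cap L^g_s(\R^n)$ be a weak solution to \eqref{pde}. There are $\alpha\in(0,1)$ and $c_b,c_h>0$, depending only on $n,s,p,q,\lambda$ and $\Lambda$, such that $u\in C^{0,\alpha}_{\mathrm{loc}}(\Omega)$ and, whenever $B_r(x_0)\Subset\Omega$,
\begin{align}\label{lb}
\|u\|_{L^\infty(B_{r/2}(x_0))}\le c_br^sG^{-1}\left(\fint_{B_r(x_0)}G\left(\frac{|u|}{r^s}\right)dx\right)+r^sg^{-1}(r^s\Tail(u;x_0,r/2))
\end{align}
and
\begin{align}\label{holder}
[u]_{C^{0,\alpha}(B_{r/2}(x_0))}\le\frac{c_h}{r^\alpha}\left[r^sG^{-1}\left(\fint_{B_r(x_0)}G\left(\frac{|u|}{r^s}\right)dx\right)+r^sg^{-1}(r^s\Tail(u;x_0,r))\right].
\end{align}
\end{theorem}

\begin{remark}
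The proof gives \eqref{lb} with the smaller quantity $\Tail(u;x_0,r)$. As in \cite{BKO}, the constants depend on $s$. We do not claim the stability as $s\to1$ obtained in \cite{Coz,CKW}.
\end{remark}

Instead of the oscillation of $u$, we follow its distance from an interval, measured in an integral sense. Suppose that in the unit ball $u$ takes values in $[-M,M]$ up to an error of integral size $\ep$, that the tail of this error is at most one, and that $u\le0$ on half of the ball. We show that in the ball of radius $1/2$, the function $u$ takes values in the shorter interval $[-M-1,M-3]$ up to an error of order $\ep^{1+s/n}+M^{1-p}$. For small $\ep$ and large $M$ this is much less than $\ep$, and the gain restores the hypothesis in a smaller ball. Since the error never has to vanish on a ball, no De Giorgi iteration is needed inside this step. When the step is repeated, the intervals shrink geometrically to the value of $u$ at the center, and \eqref{lb} and \eqref{holder} follow together. The equation enters through one estimate with one fixed cut-off function. Apart from calculus, we use only the inequalities of Chebyshev and Jensen and the Lebesgue differentiation theorem.

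Several ingredients are known. The interaction term comes from \cite{CCV,Coz}, and Proposition~\ref{prop.caccio} is a variant of one part of the Caccioppoli inequality in \cite{CKW}, for which we give a direct proof. Step 3 of Lemma~\ref{lem.decay} uses this term as in \cite{Coz,CKW}. Step 2 rests on the fact that the kernel has large mass outside any set of small measure. This is the starting point of the proof of the fractional Sobolev inequality by Savin and Valdinoci \cite{SV}, see also \cite[Lemma 6.1]{DPV}, and Arora and Jarohs \cite{AJ} recently combined it with the interaction term to prove global boundedness for semilinear problems. Changing the level once per scale around a point goes back to Kilpel\"ainen and Mal\'y \cite{KM}, and the final passage from integral to pointwise estimates is Campanato's \cite{Cam}. To our knowledge, the new point is the decay estimate in Lemma~\ref{lem.decay}, whose repetition replaces both De Giorgi iterations and the oscillation iteration of \cite{BKO}.

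Section~\ref{sec2} fixes the notation and the scaling. Section~\ref{sec3} contains two auxiliary estimates. In Section~\ref{sec4} we prove the decay estimate and deduce Theorem~\ref{mainthm}.

\section{Preliminaries}\label{sec2}

We write $B_r(z)$ for the open ball with center $z$ and radius $r$, $B_r:=B_r(0)$, $\fint$ for the integral average, and $v_\pm:=\max\{\pm v,0\}$. The letter $c$ stands for positive constants that depend only on $n,s,p,q,\lambda,\Lambda$ and need not be the same at each occurrence.

\subsection{N-functions}

The function $G$ is convex, and by \eqref{growth} the quotient $G(t)/t^p$ is nondecreasing while $G(t)/t^q$ is nonincreasing. Hence, for $a\ge1$ and $t\ge0$,
\begin{align}\label{doubling}
a^pG(t)\le G(at)\le a^qG(t)\quad\text{and}\quad\tfrac pq\,a^{p-1}g(t)\le g(at)\le\tfrac qp\,a^{q-1}g(t).
\end{align}
In particular $G(t+\tau)\le cG(t)+cG(\tau)$, and likewise for $g$. If $g(1)=1$, then
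\begin{align}\label{normal}
1/q\le G(1)\le1\quad\text{and}\quad\max\{t,g(t)\}\le1+tg(t)\le1+qG(t).
\end{align}
In this case \eqref{doubling} also bounds $g(t)$, $G(t)$, $g^{-1}(t)$ and $G^{-1}(t)$ from above in terms of $t,p,q$ only.

\subsection{Weak solution and tail}

We extend $g$ to an odd function on $\R$ and set
\[
D^sv(x,y):=\frac{v(x)-v(y)}{|x-y|^s},\qquad C_\Omega:=(\Omega\times\R^n)\cup(\R^n\times\Omega).
\]
A measurable function $v:\R^n\to\R$ belongs to $\mathbb W^{s,G}(\Omega)$, respectively to $L^g_s(\R^n)$, if
\[
\int_\Omega G(|v|)\,dx+\iint_{C_\Omega}G(|D^sv|)\frac{dxdy}{|x-y|^n}<\infty,\quad\text{resp.}\quad\int_{\R^n}g\left(\frac{|v(y)|}{(1+|y|)^s}\right)\frac{dy}{(1+|y|)^{n+s}}<\infty.
\]
The tail of $v\in L^g_s(\R^n)$ is
\[
\Tail(v;z,r):=\int_{\R^n\setminus B_r(z)}g\left(\frac{|v(y)|}{|y-z|^s}\right)\frac{dy}{|y-z|^{n+s}}.
\]
It is finite by \eqref{doubling}, because $(1+|y|)/|y-z|$ is bounded outside $B_r(z)$.

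\begin{definition}
We call $u\in\mathbb W^{s,G}(\Omega)\cap L^g_s(\R^n)$ a weak solution in $\Omega$ if
\begin{align}\label{weak}
\iint_{C_\Omega}g(D^su)\,D^s\eta\,K(x,y)\,dxdy=0
\end{align}
for every $\eta\in\mathbb W^{s,G}(\Omega)$ that vanishes outside $\Omega$.
\end{definition}

The integral converges absolutely, as $g(t)\tau\le tg(t)+\tau g(\tau)\le qG(t)+qG(\tau)$ for $t,\tau\ge0$. If $u$ is a weak solution in $\Omega$ and $k\in\R$, then $u-k$ and $-u-k$ are weak solutions in every ball contained in $\Omega$.

\subsection{Excess and scaling}

For $0<\ep\le1$ we define the excess
\[
E_\ep(w;z,r):=r^s\max\left\{G^{-1}\left(\frac1\ep\fint_{B_r(z)}G\left(\frac{|w|}{r^s}\right)dx\right),\ g^{-1}\big(r^s\Tail(w;z,r)\big)\right\}.
\]
It is nondecreasing in $|w|$, and $E_\ep(w;z,r)\le h$ means exactly that
\begin{align}\label{meaning}
\fint_{B_r(z)}G\left(\frac{|w|}{r^s}\right)dx\le\ep\,G\left(\frac h{r^s}\right)\quad\text{and}\quad r^s\Tail(w;z,r)\le g\left(\frac h{r^s}\right).
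\end{align}

\begin{remark}\label{rmk.scaling}
Given a ball $B_R(x_0)$ and $h>0$, put $\tau:=h/R^s$ and
\[
\tilde w(x):=\frac{w(x_0+Rx)}h,\qquad\tilde g(t):=\frac{g(\tau t)}{g(\tau)},\qquad\tilde K(x,y):=R^nK(x_0+Rx,x_0+Ry).
\]
Then $\tilde g(1)=1$ and $\tilde G(t)=G(\tau t)/(\tau g(\tau))$, and $\tilde g,\tilde K$ satisfy \eqref{growth} and \eqref{kernel} with the same constants. By a change of variables, if $w$ is a weak solution in $B_R(x_0)$, then $\tilde w$ is a weak solution in $B_1$ for $\tilde g$ and $\tilde K$. The same change of variables in \eqref{meaning} shows, for any $w$, that the excess $\tilde E$ formed with $\tilde g$ satisfies
\[
\tilde E_\ep(\tilde w;z,r)=h^{-1}E_\ep(w;x_0+Rz,Rr).
\]
We may therefore normalize a ball to $B_1$, a height $h$ to $1$, and $g(1)$ to $1$, all at once.
\end{remark}

\section{Auxiliary Estimates}\label{sec3}

We need two estimates. The first bounds the interaction between the sets $\{v>0\}$ and $\{v\le0\}$, and it is the only place where the equation is tested.

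\begin{proposition}[Caccioppoli type estimate]\label{prop.caccio}
Let $v$ be a weak solution in $B_1$. For $x$ with $v(x)>0$, set
\[
J_v(x):=\int_{\{v\le0\}}g\left(\frac{v(x)-v(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}.
\]
Then
\begin{align}\label{caccio}
\int_{B_{1/2}\cap\{v>0\}}vJ_v\,dx\le c\int_{B_1}G(v_+)\,dx+c\,\Tail(v_+;0,1)\int_{B_1}v_+\,dx.
\end{align}
\end{proposition}

\begin{proof}
Let $\phi(x):=\min\{1,(3-4|x|)_+\}$ and $\eta:=\phi^qv_+$. With $m(\xi):=\min\{|\xi|^{1-s},|\xi|^{-s}\}\le1$, we have
\[
|D^s\eta(x,y)|\le|D^sv(x,y)|+c\,m(x-y)v_+(x),\qquad x\in B_1,\ y\in\R^n.
\]
Since $G(mt)\le mG(t)$ and $m(\xi)|\xi|^{-n}$ is integrable, $\eta$ is admissible in \eqref{weak}. The function $F:=g(D^sv)D^s\eta$ is symmetric in $(x,y)$. Up to exchanging $x$ and $y$, it is negative only on
\[
S:=\{(x,y):\eta(x)>\eta(y)\ \text{ and }\ v(x)<v(y)\}.
\]
Moreover, $D^s\eta=v(x)/|x-y|^s$ when $x\in B_{1/2}$ and $v(x)>0\ge v(y)$. Thus \eqref{weak} and \eqref{kernel} give
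\begin{align}\label{split}
\int_{B_{1/2}\cap\{v>0\}}vJ_v\,dx\le\iint_{\R^n\times\R^n}F_+\frac{dxdy}{|x-y|^n}\le\frac{2\Lambda}\lambda\iint_S|F|\frac{dxdy}{|x-y|^n}.
\end{align}

Let $(x,y)\in S$. Then $\eta(x)>0$, so that $x\in B_{3/4}$, $\phi(x)>0$ and $0<v(x)<v(y)$. Suppose first that $y\in B_1$. We have
\[
\phi^q(x)\big(v(y)-v(x)\big)+\big(\eta(x)-\eta(y)\big)=\big(\phi^q(x)-\phi^q(y)\big)v(y)\le4q\,\phi^{q-1}(x)|x-y|\,v(y),
\]
and both terms on the left are positive. With $t:=4q|x-y|^{1-s}v(y)$, it follows that $|D^sv|\le t/\phi(x)$ and $|D^s\eta|\le t\phi^{q-1}(x)$. Hence, by \eqref{growth}, \eqref{doubling} and $|x-y|\le2$,
\[
|F|\le\phi^q(x)\frac t{\phi(x)}\,g\left(\frac t{\phi(x)}\right)\le q\,\phi^q(x)\,G\left(\frac t{\phi(x)}\right)\le qG(t)\le c|x-y|^{1-s}G(v_+(y)).
\]
Integrating first in $x$, we see that these pairs contribute at most $c\int_{B_1}G(v_+)\,dy$ to \eqref{split}.

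If instead $y\notin B_1$, then $|x-y|\ge|y|/4$, and so
\[
\frac{|F|}{|x-y|^n}\le g\left(\frac{v(y)}{|x-y|^s}\right)\frac{v(x)}{|x-y|^{n+s}}\le c\,g\left(\frac{v_+(y)}{|y|^s}\right)\frac{v_+(x)}{|y|^{n+s}}.
\]
These pairs produce the last term of \eqref{caccio}.
\end{proof}

The second estimate holds for arbitrary functions. It converts a gain in the parameter $\ep$ into a small excess on a smaller ball.

\begin{lemma}\label{lem.ball}
There is $c_1=c_1(n,s,p,q)>0$ such that, for $0<\ep\le1$, $0<\kappa\le1/2$ and $z\in B_{r/2}(x_0)$,
\[
E_\ep(w;z,\kappa r)\le c_1\kappa^sE_{\ep\kappa^{n+q}}(w;x_0,r).
\]
\end{lemma}

\begin{proof}
By Remark~\ref{rmk.scaling}, it suffices to show that $E_\ep(w;z,\kappa)\le c\kappa^s$ when $z\in B_{1/2}$, $g(1)=1$ and $E_{\ep\kappa^{n+q}}(w;0,1)\le1$. From \eqref{doubling} and \eqref{meaning},
\begin{align}\label{ball1}
\frac1{|B_\kappa|}\int_{B_1}G\left(\frac{|w|}{\kappa^s}\right)dx\le\kappa^{-n-q}\fint_{B_1}G(|w|)\,dx\le\ep\,G(1).
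\end{align}
Since $B_\kappa(z)\subset B_1$, the first entry of the maximum defining $E_\ep(w;z,\kappa)$ is at most $1$. Next we use $|y-z|\ge|y|/2$ outside $B_1$, and \eqref{normal} inside $B_1$, to obtain
\begin{align*}
\kappa^s\Tail(w;z,\kappa)&\le c\,\Tail(w;0,1)+\kappa^s\int_{B_1\setminus B_\kappa(z)}\left[1+qG\left(\frac{|w(y)|}{\kappa^s}\right)\right]\frac{dy}{|y-z|^{n+s}}\\
&\le c+q\kappa^{-n}\int_{B_1}G\left(\frac{|w|}{\kappa^s}\right)dy.
\end{align*}
By \eqref{ball1} this is at most $c$, so the second entry is also bounded by a constant.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec4}

\subsection{Excess decay}

The function $(|u-a|-Mh)_+$ is the distance of $u$ from the interval with center $a$ and radius $Mh$. The next lemma shortens this interval by a fixed factor.

\begin{lemma}\label{lem.decay}
There exist $\sigma\in(0,1/4]$, $\ep\in(0,1)$ and $M\ge6$, depending only on $n,s,p,q,\lambda$ and $\Lambda$, with the following property. Let $u$ be a weak solution in $B_r(z)$, and let $a\in\R$ and $h>0$ satisfy
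\[
E_\ep\big((|u-a|-Mh)_+;z,r\big)\le h.
\]
Then, for $h':=(1-1/M)h$ and one of the two numbers $a':=a\pm2h$,
\[
E_\ep\big((|u-a'|-Mh')_+;z,\sigma r\big)\le h'.
\]
\end{lemma}

\begin{proof}
We will fix $\sigma\in(0,1/4]$ at the end. Define $\ep$ and $M$ by
\begin{align}\label{parameters}
\ep^{s/n}=(2\sigma)^{n+q}\quad\text{and}\quad M=5+\ep^{-2/(p-1)},
\end{align}
and note that $\ep\le2^{-n-1}$. The constants $c$ below do not depend on $\sigma$, $\ep$ or $M$.

After subtracting $a$ and using Remark~\ref{rmk.scaling}, we may assume that $a=0$, $B_r(z)=B_1$, $h=1$ and $g(1)=1$. For $w:=(|u|-M)_+$ the hypothesis then reads
\begin{align}\label{hypo}
\fint_{B_1}G(w)\,dx\le\ep\,G(1)\quad\text{and}\quad\Tail(w;0,1)\le1.
\end{align}
Replacing $u$ by $-u$ if necessary, we may also assume that
\begin{align}\label{half}
|B_1\cap\{u\le0\}|\ge\tfrac12|B_1|.
\end{align}
We prove the assertion with $a'=-2$ in four steps.

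\smallskip
\textit{Step 1.} We first simplify the right-hand side of \eqref{caccio}. By \eqref{doubling}, \eqref{normal} and \eqref{hypo},
\begin{align}\label{tail}
\Tail(w+3;0,1/2)\le c+c\int_{B_1}g(w)\,dx+c\,\Tail(w;0,1)\le c.
\end{align}
Let $v=\pm u-k$ with $k\ge M-3$. Then $v_+\le w+3$, so $\Tail(v_+;0,1)\le c$ and $G(v_+)+v_+\le c+cG(w)$. Proposition~\ref{prop.caccio} and \eqref{hypo} therefore yield
\begin{align}\label{energy}
\int_{B_{1/2}\cap\{v>0\}}vJ_v\,dx\le c\,|B_1\cap\{v>0\}|+c\,\ep.
\end{align}

\smallskip
\textit{Step 2.} We apply \eqref{energy} to $v=\pm u-(M+1)$. Put $\rho:=(2\ep)^{1/n}\le1/2$. Since $w>1$ wherever $v>0$, Chebyshev's inequality and \eqref{hypo} give
\[
|B_1\cap\{v>0\}|\le\ep|B_1|=\tfrac12|B_\rho|.
\]
For $x\in B_{1/2}\cap\{v>0\}$ the ball $B_\rho(x)$ lies in $B_1$, and hence $v\le0$ on at least half of it. Keeping only these points in the integral $J_v(x)$, we find
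\[
v(x)J_v(x)\ge\frac{|B_\rho|}{2\rho^{n+s}}\,v(x)g(v(x))\ge\frac{G(v(x))}{c\,\ep^{s/n}}.
\]
We insert this in \eqref{energy} and add the results for the two signs, to get
\begin{align}\label{outer}
\int_{B_{1/2}}G\big((w-1)_+\big)\,dx\le c\,\ep^{1+s/n}.
\end{align}

\smallskip
\textit{Step 3.} We next apply \eqref{energy} to $v=u-(M-3)$. Let $x\in B_{1/2}\cap\{v>0\}$. If $y\in B_1$ and $u(y)\le0$, then $v(y)\le3-M\le-M/2$ and $|x-y|\le2$. By \eqref{half}, \eqref{doubling} and \eqref{parameters},
\[
J_v(x)\ge\frac{g(M/4)}c\ge\frac{M^{p-1}}c\ge\frac1{c\,\ep^2}.
\]
The right-hand side of \eqref{energy} is at most $c$, and so
\begin{align}\label{inner}
\int_{B_{1/2}}(u-M+3)_+\,dx\le c\,\ep^2.
\end{align}

\smallskip
\textit{Step 4.} Let $w':=(|u+2|-(M-1))_+$, the distance of $u$ from $[-M-1,M-3]$. We claim that
\begin{align}\label{pointwise}
G(w')\le c\,G\big((w-1)_+\big)+c\,(u-M+3)_+.
\end{align}
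Where $u\le M-3$, we have $w'=(w-1)_+$. Where $M-3<u\le M+5$, we have $w'=u-M+3\le8$ and $G(w')\le g(8)w'$. Where $u>M+5$, we have $w'=w+3\le2(w-1)$. This proves \eqref{pointwise}.

From \eqref{outer}--\eqref{pointwise} we obtain $\int_{B_{1/2}}G(w')\,dx\le c\,\ep^{1+s/n}$. Also $w'\le w+3$, so \eqref{tail} gives $\Tail(w';0,1/2)\le c$. In view of \eqref{doubling} and $g(1)=1$, these two bounds imply
\[
E_{\ep^{1+s/n}}(w';0,1/2)\le c.
\]
Since $\ep^{1+s/n}=\ep(2\sigma)^{n+q}$, Lemma~\ref{lem.ball} with $\kappa=2\sigma$ shows that $E_\ep(w';0,\sigma)\le c_2\sigma^s$, where $c_2$ depends only on $n,s,p,q,\lambda$ and $\Lambda$. We now fix $\sigma\in(0,1/4]$ with $c_2\sigma^s\le1/2$. As $1/2\le1-1/M=h'$, the lemma follows.
\end{proof}

\subsection{Local boundedness and H\"older continuity}

It remains to iterate Lemma~\ref{lem.decay}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $\sigma,\ep,M$ from Lemma~\ref{lem.decay} and $c_1$ from Lemma~\ref{lem.ball}. Define $\alpha\in(0,1)$ by $\sigma^\alpha=1-1/M$, and fix $\kappa\in(0,1/2]$ with $c_1\kappa^s\le1/(2M)$. For $B_r(x_0)\Subset\Omega$, set
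\[
H:=E_{\ep\kappa^{n+q}}(u;x_0,r).
\]
Since $G^{-1}$ is concave and vanishes at $0$, with $c_b:=\ep^{-1}\kappa^{-n-q}$ we have
\begin{align}\label{H}
H\le c_br^sG^{-1}\left(\fint_{B_r(x_0)}G\left(\frac{|u|}{r^s}\right)dx\right)+r^sg^{-1}(r^s\Tail(u;x_0,r))<\infty.
\end{align}
If $H=0$, then $u=0$ almost everywhere, so we assume that $H>0$.

Fix $z\in B_{r/2}(x_0)$, and let $r_j:=\sigma^j\kappa r$ and $h_j:=\sigma^{\alpha j}H/(2M)$ for $j\ge0$. There are numbers $a_j$ with $a_0=0$ and $|a_{j+1}-a_j|=2h_j$ such that
\begin{align}\label{induction}
E_\ep\big((|u-a_j|-Mh_j)_+;z,r_j\big)\le h_j\quad\text{for all }\ j\ge0.
\end{align}
Indeed, Lemma~\ref{lem.ball} gives $E_\ep(u;z,r_0)\le c_1\kappa^sH\le h_0$, which implies the case $j=0$, and Lemma~\ref{lem.decay} leads from $j$ to $j+1$. Because $\sum_{i\ge j}h_i=Mh_j$, the sequence $a_j$ has a limit $\bar u(z)$, and
\begin{align}\label{limit}
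|\bar u(z)-a_j|\le2Mh_j,\quad\text{in particular}\quad|\bar u(z)|\le H.
\end{align}
By \eqref{induction}, \eqref{meaning} and Jensen's inequality, the average of $(|u-a_j|-Mh_j)_+$ over $B_{r_j}(z)$ is at most $h_j$. Therefore
\[
\fint_{B_{r_j}(z)}|u-\bar u(z)|\,dx\le(1+3M)h_j\le2H\sigma^{\alpha j}.
\]
For $0<\rho\le\kappa r$, we choose $j$ with $r_{j+1}<\rho\le r_j$ and deduce that
\begin{align}\label{campanato}
\fint_{B_\rho(z)}|u-\bar u(z)|\,dx\le cH\left(\frac\rho r\right)^\alpha.
\end{align}
Thus $\bar u(z)=\lim_{\rho\to0}\fint_{B_\rho(z)}u\,dx$. In particular, $\bar u$ does not depend on the ball $B_r(x_0)$, it is defined in all of $\Omega$, and $\bar u=u$ almost everywhere by the Lebesgue differentiation theorem. Since $\Tail(u;x_0,r)\le\Tail(u;x_0,r/2)$, the estimate \eqref{lb} follows from \eqref{limit} and \eqref{H}.

Finally, let $z,z'\in B_{r/2}(x_0)$ and $\rho:=|z-z'|>0$. If $\rho\le\kappa r/2$, then $B_\rho(z)\subset B_{2\rho}(z')$ and \eqref{campanato} give
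\[
|\bar u(z)-\bar u(z')|\le\fint_{B_\rho(z)}|u-\bar u(z)|\,dx+2^n\fint_{B_{2\rho}(z')}|u-\bar u(z')|\,dx\le cH\left(\frac\rho r\right)^\alpha.
\]
If $\rho>\kappa r/2$, then $|\bar u(z)-\bar u(z')|\le2H\le cH(\rho/r)^\alpha$ by \eqref{limit}. Together with \eqref{H}, this proves \eqref{holder} for the representative $\bar u$, which therefore belongs to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$.
\end{proof}

\end{document}
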